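\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\TT}{\mathbb T}\newcommand{\FF}{\mathbb F}
\newcommand{\pdd}{\mathsf{pdd}}
\newcommand{\mf}{\mathfrak}

\title{Few Patterns Have a Popular Difference\\ of Any Given Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $C$. For which patterns $P\subseteq\ZZ^r$ does every $A\subseteq[N]^r$ of density $\alpha$ contain at least $(\alpha^C-o(1))N^r$ translates of $d\cdot P$ for some $d\ne0$?

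Sah, Sawhney, and Zhao completed the answer for $C=|P|$. We show that for every $C$, only finitely many affine classes of patterns with $r\ge2$ and $|P|\ge3$ have this property. Quantitatively, a planar four-point pattern whose affine relation has height $H$ requires $C\ge\log_3(H/4)$. The four-point patterns in $\ZZ$ with the property lie on a proper algebraic subvariety, and this subvariety can be chosen to avoid every orthocentric configuration in $\CC$.
\end{abstract}

\section{Introduction}

A theorem of Green \cite{Gre} says that every subset of $[N]=\{1,\dots,N\}$ of density $\alpha$ contains at least $(\alpha^3-o(1))N$ three-term progressions with one and the same nonzero difference. Up to the error term, this is the count in a random set. The same holds for every three-point pattern in $\ZZ$. Green and Tao \cite{GT} proved the analogous statement for the patterns $\{0,a,b,a+b\}$. Ruzsa \cite[Appendix]{BHK} showed that it fails for five-term progressions. After further work \cite{Man,FSSSZ,Ber}, Sah, Sawhney, and Zhao \cite{SSZ} proved that no other pattern with at least three points attains the random count.

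The next question is how much is lost for the other patterns. For a finite $P\subseteq\ZZ^r$, the \emph{popular difference density} $\pdd_P(\alpha)$ of \cite{SSZ} is the largest $\beta$ with the following property. For each $\epsilon>0$ and all large $N$, every $A\subseteq[N]^r$ with $|A|\ge\alpha N^r$ admits an integer $d\neq0$ with
\[
|\{x\in\ZZ^r: x+d\cdot P\subseteq A\}|\ge(\beta-\epsilon)N^r .
\]
Define the \emph{exponent} of $P$ by
\[
\kappa(P)=\sup\{\ell:\ \pdd_P(\alpha)\le\alpha^\ell\text{ for all sufficiently small }\alpha\}.
\]
Random sets give $\kappa(P)\ge|P|$. If $\kappa(P)>C$, then $P$ has no popular difference theorem with the bound $\alpha^C$.

\begin{table}[t]
\centering
\begin{tabular}{lll}
$P\subseteq\ZZ^r$, $|P|\ge3$ & Exponent & Reference\\
\midrule
3 points in $\ZZ$ & $3$ & \cite{Gre}\\
$\{0,a,b,a+b\}\subseteq\ZZ$ & $4$ & \cite{GT}\\
4 points in $\ZZ$, off finitely many curves & $>C$ (curves depend on $C$) & Theorem \ref{thm:line}\\
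3 non-collinear points in $\ZZ^2$ & $4$ & \cite{Man,FSSSZ,Ber}\\
4 points in strict convex position in $\ZZ^2$ & $\ge5$ & \cite{SSZ}\\
\quad the same, of height $H$ & $\ge\log_3(H/4)$ & Theorem \ref{thm:plane}\\
All patterns not of the above shapes & $\infty$ & \cite{BHK,FSSSZ,SSZ}
\end{tabular}
\caption{The exponent $\kappa(P)$. The last row covers every pattern other than three or four points in $\ZZ$, a triangle in $\ZZ^2$, and a strictly convex quadrilateral in $\ZZ^2$.}
\label{tab}
\end{table}

Table \ref{tab} collects old and new results. We use the following summary of the old ones.

\begin{theorem}[\cite{BHK,FSSSZ,SSZ}]\label{thm:old}
Let $P\subseteq\ZZ^r$ with $|P|\ge3$. Then $\kappa(P)=\infty$ in each of the following cases: $|P|\ge5$; the affine dimension of $P$ is at least $3$ or less than $r$; $P$ consists of four points of $\ZZ^2$ that are not in strict convex position.
\end{theorem}

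Two families remain, and \cite{SSZ} singles out both as deserving better bounds. For convex quadrilaterals the bound proved there is $\kappa\ge5$. For four points in $\ZZ$, it is shown there that certain specially constructed patterns have arbitrarily large exponent. We show that large exponents are the rule in both families.

We begin with the plane. Four points $p_0,\dots,p_3$ that affinely span $\QQ^2$ satisfy a relation
\[
\sum_i c_ip_i=0,\qquad \sum_i c_i=0,\qquad c\in\ZZ^4\text{ primitive},
\]
which is unique up to sign. It determines the pattern up to rational affine equivalence. The \emph{height} of the pattern is $H(P)=\max_i|c_i|$. Parallelograms have height $1$. A trapezoid whose parallel sides are in the reduced ratio $s:t$ has height $\max(s,t)$.

\begin{theorem}[Four points in two dimensions]\label{thm:plane}
Every four-point set $P\subseteq\ZZ^2$ of affine dimension $2$ satisfies
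\[
\kappa(P)\ge\log_3\big(H(P)/4\big).
\]
\end{theorem}

In one dimension, write the pattern as $\{0,k_1,k_2,k_3\}$ and regard $(k_1,k_2,k_3)$ as a point of $\CC^3$. Call a point of $\CC^3$ \emph{orthocentric} if its coordinates are the vertices of an acute triangle in the complex plane with orthocenter $0$. An example is $(1,\omega,\omega^2)$ with $\omega=e^{2\pi i/3}$. No integer point is orthocentric. Nevertheless, these points control the integer patterns.

\begin{theorem}[Four points in one dimension]\label{thm:line}
Let $C>0$ and let $k^*\in\CC^3$ be orthocentric. There is a homogeneous $\Phi\in\ZZ[X_1,X_2,X_3]$ with $\Phi(k^*)\ne0$ such that every four-point pattern $\{0,k_1,k_2,k_3\}\subseteq\ZZ$ with exponent at most $C$ satisfies $\Phi(k_1,k_2,k_3)=0$.
\end{theorem}

In other words, the Zariski closure of the patterns of exponent at most $C$ contains no orthocentric point. Together, the three theorems give the following.

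\begin{corollary}\label{cor:all}
Let $C>0$.
\begin{enumerate}
\item Up to rational affine equivalence, only finitely many patterns $P\subseteq\ZZ^r$ with $r\ge2$ and $|P|\ge3$ have $\kappa(P)\le C$.
\item Only $O_C(H^2)$ of the four-point patterns $\{0,k_1,k_2,k_3\}$ with $k_i\in[H]$ have exponent at most $C$.
\item An irreducible curve in $\mathbb P^2(\CC)$ through an orthocentric point contains only finitely many points $[k_1:k_2:k_3]$ that come from patterns of exponent at most $C$.
\end{enumerate}
\end{corollary}

Indeed, by Theorems \ref{thm:old} and \ref{thm:plane}, a pattern as in (1) is a triangle or a quadrilateral of height at most $4\cdot3^C$. Parts (2) and (3) follow from Theorem \ref{thm:line} by the Schwartz--Zippel lemma and B\'ezout's theorem, respectively. For $C\ge4$ the order $H^2$ in (2) is sharp, by the theorem of Green and Tao.

The construction also restricts Khintchine-type recurrence for commuting transformations.

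\begin{corollary}\label{cor:erg}
Let $a,b\in\ZZ$ with $h=\max(|a|,|b|)>12$, and let $\ell<\log_3(h/4)$. There are commuting totally ergodic transformations $T_1,T_2$ of a probability space $(X,\mu)$ and a set $A$ with $\mu(A)>0$ such that
\[
\mu\big(A\cap T_1^{-n}A\cap T_2^{-n}A\cap(T_1^aT_2^b)^{-n}A\big)<\mu(A)^\ell\qquad\text{for all }n\ne0 .
\]
\end{corollary}

These results fall short of a full classification. They give no lower bound on $\pdd_P$, and they do not decide whether $\kappa(P)$ is finite for any particular pattern in the two families. In one dimension this is tied, through work of Frantzikinakis \cite{Fra} and of Donoso, Le, Moreira, and Sun \cite{DLMS}, to an open problem of Ruzsa \cite{Ruz}. He asked whether equations such as $x+8y=3z+6w$ have solution-free subsets of $[N]$ of size $N^{1-o(1)}$. See Hametner and Solymosi \cite{HS} for recent bounds on that problem.

Several ingredients are borrowed. The passage from a linear equation to a pattern through a quadratic phase is Ruzsa's \cite[Appendix]{BHK}, as developed in \cite{Fra,DLMS,FSSSZ,SSZ}. The random homomorphism in Lemma \ref{lem:circle} is a form of Ruzsa's modeling argument \cite{Ruz2}. Applying Behrend's spheres \cite{Beh} to an equation that is convex only modulo $M$ is the idea of \cite[Theorem 7.5]{Ruz}, and Section \ref{sec:plane} uses it in the form with vector digits found in \cite{HS}. The special patterns of \cite{SSZ} come from the same idea, applied to an equilateral triangle and its center. Boxes of polynomials are familiar from sums of transcendental dilates \cite{KL}. The new steps are that \emph{every} planar pattern has a projection congruent to that triangle and its center to a large modulus (Lemma \ref{lem:modulus}), and that the modulus can be replaced by the maximal ideal of an orthocentric point (Section \ref{sec:line}).

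\section{From linear equations to patterns}\label{sec:transfer}

Let $k=(k_1,k_2,k_3)$ be distinct nonzero integers, and put $k_0=0$. Define
\begin{equation}\label{eq:a}
a_1=k_2k_3(k_2-k_3),\qquad a_2=k_3k_1(k_3-k_1),\qquad a_3=k_1k_2(k_1-k_2),
\end{equation}
and $a_0=-(a_1+a_2+a_3)=(k_1-k_2)(k_2-k_3)(k_3-k_1)$. These integers are nonzero, and expanding shows that
\begin{equation}\label{eq:moments}
\sum_{i=0}^3a_i=\sum_{i=0}^3a_ik_i=\sum_{i=0}^3a_ik_i^2=0 .
\end{equation}
Call a finite nonempty set $S\subseteq\ZZ^m$ \emph{$k$-free} if $\sum_ia_is_i=0$ with $s_i\in S$ forces $s_0=s_1=s_2=s_3$. Write
\[
Y(S)=\Big\{\sum_ia_is_i: s_i\in S\Big\},\qquad \gamma(k)=\sup\frac{\log L}{\log(L/|S|)} .
\]
The supremum is over all $m$, all $k$-free $S\subseteq\ZZ^m$, and all real $L$ with $L\ge|Y(S)|$ and $L>|S|$.

We say that $P=\{p_0,\dots,p_3\}\subseteq\ZZ^r$ \emph{projects to $k$} if some affine map $\lambda\colon\QQ^r\to\QQ$ has $\lambda(p_i)=k_i$ for all $i$. In particular, $\{0,k_1,k_2,k_3\}$ projects to $k$.

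\begin{proposition}\label{prop:transfer}
If $P$ projects to $k$, then $\kappa(P)\ge1+\gamma(k)$.
\end{proposition}

The proof passes through the circle $\TT=\RR/\ZZ$. We write $|\cdot|$ for Haar measure on $\TT$ and $\TT^2$, and $\|x\|$ for the distance from $x$ to $0$ in $\TT$. For $B\subseteq\TT$ let
\[
\Lambda(B)=\sup_{v\in\TT}\big|\{(z,u)\in\TT^2:\ z+k_iu+k_i^2v\in B\text{ for }i=0,1,2,3\}\big| .
\]

\begin{lemma}\label{lem:circle}
Let $S\subseteq\ZZ^m$ be $k$-free and let $L\ge|Y(S)|$. Put $K=\sum_i|a_i|$ and $\eta=1/(8KL)$. There is a finite union of intervals $B\subseteq\TT$ with $|B|=\eta|S|$ and $\Lambda(B)\le2\eta|B|$.
\end{lemma}

\begin{proof}
For each nonzero $y\in\ZZ^m$, a uniformly random $\theta\in\TT^m$ has $\|\theta\cdot y\|<1/(4L)$ with probability $1/(2L)$. Hence we can fix $\theta$ such that
\begin{equation}\label{eq:theta}
\|\theta\cdot y\|\ge1/(4L)\qquad\text{for all nonzero }y\in Y(S).
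\end{equation}
Let $B$ be the union of the intervals $\theta\cdot s+[0,\eta)$ for $s\in S$. If $s\ne s'$, then $a_0(s-s')\in Y(S)$, so $\|\theta\cdot(s-s')\|\ge1/(4L|a_0|)\ge2\eta$. The intervals are therefore disjoint, and $|B|=\eta|S|$.

Fix $v$, and suppose that $z_i=z+k_iu+k_i^2v$ lies in the interval of $s_i$ for each $i$. By \eqref{eq:moments} we have $\sum_ia_iz_i=0$, so
\[
\Big\|\theta\cdot\sum_ia_is_i\Big\|\le K\eta<1/(4L).
\]
Now \eqref{eq:theta} gives $\sum_ia_is_i=0$, and so the $s_i$ coincide. Thus $z\in B$ and $\|k_1u+k_1^2v\|<\eta$. Since $k_1\neq0$, the set of such $(z,u)$ has measure $2\eta|B|$.
\end{proof}

\begin{lemma}\label{lem:gauss}
If $P$ projects to $k$ and $B\subseteq\TT$ is a finite union of intervals, then $\pdd_P(\alpha)\le\Lambda(B)$ for all $0<\alpha<|B|$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_0+b$ with $\lambda_0$ linear and $b\in\QQ$. For large $N$, choose a prime $q\ge N$ with $q=(1+o(1))N$. Then $b$ is defined modulo $q$, and $\lambda_0$ reduces to a surjective linear map $\FF_q^r\to\FF_q$. Put
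\[
A=\{x\in[N]^r:\ \lambda_0(x)^2/q\in B\},
\]
where $\lambda_0(x)$ is computed in $\FF_q$.

Fix $(m_1,m_2)\in\ZZ^2\setminus\{0\}$. For large $q$ and every $d\in\FF_q\setminus\{0\}$, we have
\begin{equation}\label{eq:gauss}
\Big|\frac1q\sum_{t\in\FF_q}e^{2\pi i(m_1t^2+2m_2dt)/q}\Big|\le q^{-1/2}.
\end{equation}
This is the Gauss sum estimate if $m_1\neq0$, and the sum vanishes otherwise. In particular $t^2/q$ equidistributes in $\TT$. Hence $|A|=(|B|+o(1))N^r\ge\alpha N^r$.

Suppose that $d\ne0$ and $x+d\cdot P\subseteq A$. Then $|d|<N\le q$, so $d$ is nonzero modulo $q$. For fixed $d$, the point $x$ is determined by its residue modulo $q$, because $x+dp_0\in[N]^r$. With $t=\lambda_0(x)-bd$ we have $\lambda_0(x+dp_i)=t+k_id$. The number of such $x$ is therefore at most
\begin{equation}\label{eq:count}
q^{r-1}\sum_{t\in\FF_q}\prod_{i=0}^3 1_B\Big(\frac{t^2}q+k_i\frac{2dt}q+k_i^2\frac{d^2}q\Big).
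\end{equation}

Given $\epsilon>0$, choose a trigonometric polynomial $F$ with $1_B\le F\le2$ and $\int(F-1_B)\le\epsilon$. The function $\prod_iF(z+k_iu+k_i^2v)$ is a trigonometric polynomial in $(z,u)$ whose degree and coefficients are bounded independently of $v$. Replacing $F$ by $1_B$ one factor at a time shows that its integral over $(z,u)$ is at most $\Lambda(B)+32\epsilon$. By \eqref{eq:gauss}, the expression \eqref{eq:count} is at most $(\Lambda(B)+32\epsilon+o(1))q^r$, uniformly in $d$. As $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Take $S$ and $L$ as in the definition of $\gamma(k)$, and put $g=\log L/\log(L/|S|)$. For $t\ge1$ the Cartesian power $S^t$ is $k$-free, and $|Y(S^t)|\le L^t$. Lemma \ref{lem:circle} gives sets $B_t$ with
\begin{equation}\label{eq:Bt}
|B_t|=\frac{(|S|/L)^t}{8K},\qquad \Lambda(B_t)\le\frac{2|B_t|}{8KL^t}=O\big(|B_t|^{1+g}\big),
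\end{equation}
where the implied constant does not depend on $t$. For small $\alpha$, take the largest $t$ with $|B_t|>\alpha$. Then $|B_t|\le\alpha L/|S|$, and Lemma \ref{lem:gauss} gives $\pdd_P(\alpha)=O(\alpha^{1+g})$. Hence $\kappa(P)\ge1+g$.
\end{proof}

We will repeatedly use the fact behind Behrend's construction. If $z_0,\dots,z_3$ are Euclidean vectors of equal length, and $z_0=\sum_{i=1}^3y_iz_i$ with all $y_i>0$ and $\sum_{i=1}^3 y_i=1$, then
\begin{equation}\label{eq:sphere}
\sum_{i=1}^3y_i|z_i-z_0|^2=\sum_{i=1}^3y_i|z_i|^2-|z_0|^2=0 .
\end{equation}
So the four vectors are equal.

\section{Four-point patterns in two dimensions}\label{sec:plane}

In this section we prove Theorem \ref{thm:plane} and Corollary \ref{cor:erg}. We first treat linear patterns that are congruent to an equilateral triangle and its center.

\begin{proposition}\label{prop:mod}
Let $M>1$ be coprime to $3$, and let $w$ satisfy $w^2+w+1\equiv0\pmod M$. If $k\equiv(1,w,w^2)\pmod M$, then $k_1,k_2,k_3$ are distinct and nonzero, and $\gamma(k)\ge\log_3M$.
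\end{proposition}

\begin{proof}
Modulo $M$ we have $w^3\equiv1$ and $(w-w^2)^2\equiv-3$. So $w$ and $w-w^2$ are units, and hence so are all differences among $0,1,w,w^2$. This proves the first assertion. Substituting in \eqref{eq:a} gives
\begin{equation}\label{eq:convex}
(a_0,a_1,a_2,a_3)\equiv(w-w^2)\cdot(-3,1,1,1)\pmod M .
\end{equation}

Let $D=\lceil M/3\rceil$, so that $3(D-1)<M$. For $m\ge1$, some sphere centered at the origin meets $\{0,\dots,D-1\}^m$ in a set $S_0$ with $|S_0|\ge D^m/(mD^2)$. For $t\ge1$ let
\[
S=\Big\{\sum_{j=0}^{t-1}M^jx^{(j)}:\ x^{(j)}\in S_0\Big\}\subseteq\{0,\dots,M^t-1\}^m .
\]

We claim that $S$ is $k$-free. Suppose that $\sum_ia_is_i=0$, and let $x_i\in S_0$ be the lowest digit of $s_i$. By \eqref{eq:convex} we have $x_1+x_2+x_3\equiv3x_0\pmod M$. Each coordinate on either side lies in $[0,M)$, so this is an equality. By \eqref{eq:sphere}, the $x_i$ are equal. Since $\sum_ia_i=0$, we may subtract their common value from every $s_i$, divide by $M$, and repeat. This proves the claim.

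We have $|S|=|S_0|^t$ and $|Y(S)|\le L:=(KM^t)^m$, where $K=\sum_i|a_i|$. Since $M/D\le3$, it follows that
\[
\gamma(k)\ge\frac{m\log K+mt\log M}{m\log K+mt\log3+t\log(mD^2)} .
\]
Let $t\to\infty$ and then $m\to\infty$.
\end{proof}

For example, take $w=n\ge2$, and let $M$ be $n^2+n+1$ with any factor $3$ removed. (This number is never divisible by $9$.) We obtain $\kappa(\{0,1,n,n^2\})\ge\log_3(n^2+n+1)$.

For a linear pattern, the hypothesis of Proposition \ref{prop:mod} amounts to two congruences, which rarely hold to a large modulus. A planar pattern has a one-parameter family of projections. This leaves a single congruence, and we can satisfy it by choosing the modulus.

\begin{lemma}\label{lem:modulus}
Let $P\subseteq\ZZ^2$ consist of four points of affine dimension $2$ and height $H>12$. There are an integer $M\ge H/12$ coprime to $3$ and a root $w$ of $w^2+w+1\equiv0\pmod M$ such that $P$, suitably labeled, projects to some $k\equiv(1,w,w^2)\pmod M$.
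\end{lemma}

\begin{proof}
Let $c$ be the primitive relation of $P$, and let $c_{\max}>c_{\min}$ be its largest and smallest entries. For each of the two other entries $c'$, write $(c'-c_{\min})/(c_{\max}-c_{\min})$ in lowest terms. Let $y_1,y_2\ge1$ be the two denominators. Writing $\mathbf 1=(1,1,1,1)$, the vector
\[
b=\frac{y_1y_2}{c_{\max}-c_{\min}}\,(c-c_{\min}\mathbf 1)
\]
has integer entries in $[0,y_1y_2]$. Because $\sum_ic_i=0$, the integer vector $4b-(\sum_ib_i)\mathbf 1$ is a nonzero multiple of $c$. Its entries have absolute value at most $3y_1y_2$. Since $c$ is primitive, we get $H\le3y_1y_2$. So one of the two fractions, say $x/y$, has $y^2\ge H/3$.

Label the points so that $c_1$ is the corresponding entry $c'$, $c_2=c_{\max}$ and $c_3=c_{\min}$. Then $(c_1-c_3,\,c_2-c_3)=g\cdot(x,y)$ for some integer $g$. Put
\[
M_0=x^2-xy+y^2\ge3y^2/4\ge H/4 .
\]
As $\gcd(x,y)=1$, the integer $y$ is invertible modulo $M_0$. Choose $w$ with $x+yw\equiv0\pmod{M_0}$. Then $y^2(w^2+w+1)\equiv0$, so $w^2+w+1\equiv0\pmod{M_0}$. Moreover,
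\[
c_1+c_2w+c_3w^2\equiv(c_1-c_3)+(c_2-c_3)w=g(x+yw)\equiv0\pmod{M_0}.
\]
Since $w^2+w+1$ is not divisible by $9$, one of $M_0$ and $M_0/3$ is an integer coprime to $3$. Call it $M$. Then $M\ge H/12>1$.

Let $k'=(0,1,w,w^2)\in\ZZ^4$, and choose $e\in\ZZ^4$ with $c\cdot e=1$. The vector $k''=k'-(c\cdot k')e$ satisfies $c\cdot k''=0$ and $k''\equiv k'\pmod M$. Subtracting $k''_0\mathbf 1$ preserves both properties and produces a vector $(0,k_1,k_2,k_3)$. Finally, the restrictions to $P$ of the affine maps $\QQ^2\to\QQ$ form a three-dimensional space orthogonal to $c$. They therefore make up all of $c^\perp$, and so $P$ projects to $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
If $H\le12$, the bound follows from $\kappa(P)\ge4$. Otherwise Lemma \ref{lem:modulus} and Propositions \ref{prop:transfer} and \ref{prop:mod} give
\[
\kappa(P)\ge1+\gamma(k)\ge1+\log_3(H/12)=\log_3(H/4).\qedhere
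\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:erg}]
The pattern $P=\{(0,0),(1,0),(0,1),(a,b)\}$ has the relation $(a+b-1,-a,-b,1)$, so its height is at least $h$. As above, an affine map $\lambda$ projects $P$ to some $k$ with $1+\gamma(k)>\ell$. By \eqref{eq:Bt}, there is a set $B\subseteq\TT$ of positive measure with $\Lambda(B)<|B|^\ell$.

Fix an irrational $\beta$. The skew product $T(u,z)=(u+\beta,\,z+2u+\beta)$ on $\TT^2$ is totally ergodic for Haar measure $\mu$, and
\[
T^n(u,z)=(u+n\beta,\ z+2nu+n^2\beta).
\]
Let $A=\TT\times B$. Then $T^{k_in}(u,z)\in A$ exactly when $z+k_i(2nu)+k_i^2(n^2\beta)\in B$. For $n\neq0$ the map $u\mapsto2nu$ preserves measure, so
\[
\mu\Big(\bigcap_{i=0}^3T^{-k_in}A\Big)\le\Lambda(B)<\mu(A)^\ell .
\]
The left side is unchanged when one integer is added to all the $k_i$. We may therefore take $T_1=T^{\lambda(1,0)-\lambda(0,0)}$ and $T_2=T^{\lambda(0,1)-\lambda(0,0)}$, both of which are nonzero powers of $T$.
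\end{proof}

\section{Four-point patterns in one dimension}\label{sec:line}

In this section we prove Theorem \ref{thm:line}. For $k\in\CC^3$ with distinct coordinates, define $a_i$ by \eqref{eq:a} and put
\[
y(k)=\frac{(a_1,a_2,a_3)}{a_1+a_2+a_3}.
\]
The coordinates $y_1,y_2,y_3$ of $y(k)$ sum to $1$. The equation $\sum_{i=0}^3a_is_i=0$ becomes
\begin{equation}\label{eq:y}
\sum_{i=1}^3y_i(s_i-s_0)=0 .
\end{equation}

\begin{lemma}\label{lem:ortho}
If $k^*$ is orthocentric, then the coordinates of $y(k^*)$ are real and positive.
\end{lemma}

\begin{proof}
The orthocenter $0$ is interior to the triangle, so every $k_i^*$ is nonzero. The number $a_1/(k_1^*k_2^*k_3^*)=(k_2^*-k_3^*)/k_1^*$ is purely imaginary, since the altitude through $k_1^*$ is perpendicular to the opposite side. The same holds for $a_2$ and $a_3$. Hence $y(k^*)$ is real. By \eqref{eq:moments} we have $\sum_iy_ik_i^*=0$. So the $y_i$ are the barycentric coordinates of an interior point, and they are positive.
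\end{proof}

Thus \eqref{eq:y} is a convex equation at an orthocentric point. The next proposition carries this property along a Zariski dense set of rational equations.

\begin{proposition}\label{prop:closure}
Let $C>0$, and let $E$ be the set of triples $k$ of distinct nonzero integers with $\gamma(k)\le C$. For every $y^*\in\RR_{>0}^3$, some $F\in\QQ[y_1,y_2,y_3]$ vanishes on $y(E)$ but not at $y^*$.
\end{proposition}

\begin{proof}
Let $I\subseteq\QQ[y_1,y_2,y_3]$ be the ideal of polynomials vanishing on $y(E)$. Let $\mf p$ be the prime ideal of polynomials vanishing at $y^*$. Suppose for contradiction that $I\subseteq\mf p$. We will find $k\in E$ with $\gamma(k)>C$.

\medskip\noindent\emph{Step 1: passing to a domain.}
The radical ideal $I$ is the intersection of its finitely many minimal primes. One of them, say $\mf q$, is contained in $\mf p$. Let $R=\QQ[y_1,y_2,y_3]/\mf q$. This is a Noetherian domain in which $y_1+y_2+y_3=1$. It has the following property.
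\begin{itemize}
\item[($*$)] For every nonzero $G\in R$ there is $k\in E$ such that evaluation at $y(k)$ defines a homomorphism $R\to\QQ$ that does not kill $G$.
\end{itemize}
To see this, lift $G$ to a polynomial, and choose $F_0\notin\mf q$ lying in all the other minimal primes of $I$. Then $F_0G\notin I$, so $F_0G$ is nonzero at some $y(k)$ with $k\in E$. For every $F\in\mf q$ we have $FF_0\in I$, and hence $F(y(k))=0$. This proves ($*$).

\medskip\noindent\emph{Step 2: a nearly invariant subspace.}
Let $V_n\subseteq R$ be the image of the polynomials of degree at most $n$. The dimensions of these $\QQ$-spaces are positive, nondecreasing, and at most $(n+1)^3$. So we can fix $n$ such that $V=V_n$ and $V'=V_{n+1}$ have dimensions $d$ and $d'$ with
\begin{equation}\label{eq:folner}
\frac{d'-d}{d'}<\frac1{3C}.
\end{equation}

\medskip\noindent\emph{Step 3: digits at $y^*$.}
Let $\mf m$ be the maximal ideal of the localization of $R$ at $\mf p/\mf q$. Evaluation at $y^*$ identifies the residue field with a subfield of $\RR$. By Krull's intersection theorem $\bigcap_j\mf m^j=0$, so $V\cap\mf m^j=0$ for large $j$. Choose $\QQ$-subspaces $W_j$ with
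\[
V\cap\mf m^j=W_j\oplus(V\cap\mf m^{j+1}).
\]
Then $V=\bigoplus_{j\ge0}W_j$. For $x\in V$, call its component in $W_j$ the $j$th \emph{digit} of $x$.

Each quotient $\mf m^j/\mf m^{j+1}$ is a finite-dimensional space over the residue field. A choice of basis gives a $\QQ$-linear map $\phi_j\colon\mf m^j\to\RR^{e_j}$ with kernel $\mf m^{j+1}$ such that
\begin{equation}\label{eq:phi}
\phi_j(y_ix)=y_i^*\,\phi_j(x)\qquad(x\in\mf m^j,\ i=1,2,3).
\end{equation}
In particular, $\phi_j$ is injective on $W_j$.

\medskip\noindent\emph{Step 4: a solution-free set over $R$.}
Fix a basis $v_1,\dots,v_d$ of $V$ that is a union of bases of the $W_j$. For an integer $M\ge2$ let
\[
X=\Big\{\sum_{l=1}^d n_lv_l:\ n_l\in\{0,\dots,M-1\}\Big\}.
\]
An element of $X^m$ is given by an $m\times d$ matrix $Z$ of coefficients. The Gram matrix $Z^{\mathsf T}Z$ takes at most $(mM^2)^{d^2}$ values. Let $\widetilde S\subseteq X^m$ be a largest set on which it is constant, so that
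\begin{equation}\label{eq:size}
|\widetilde S|\ge M^{dm}(mM^2)^{-d^2}.
\end{equation}
For $s\in X^m$, let $\psi_j(s)\in\RR^{e_jm}$ be obtained by applying $\phi_j$ to the $j$th digit of each of the $m$ coordinates of $s$. The squared length of $\psi_j(s)$ is a linear function of $Z^{\mathsf T}Z$. It is therefore constant on $\widetilde S$.

We claim that every solution $s_0,\dots,s_3\in\widetilde S$ of \eqref{eq:y} in $R^m$ has $s_0=s_1=s_2=s_3$. Otherwise, let $j$ be least such that the $j$th digits of the four vectors are not all the same. Every coordinate of every $s_i-s_0$ then lies in $\mf m^j$. Applying $\phi_j$ to each coordinate of \eqref{eq:y} and using \eqref{eq:phi} gives
\[
\sum_{i=1}^3y_i^*\big(\psi_j(s_i)-\psi_j(s_0)\big)=0 .
\]
The $y_i^*$ are positive and sum to $1$. By \eqref{eq:sphere}, the four vectors $\psi_j(s_i)$ are equal. Since $\phi_j$ is injective on $W_j$, the $j$th digits agree. This contradiction proves the claim.

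\medskip\noindent\emph{Step 5: specializing.}
Let
\[
\Delta=\Big\{\sum_{i=1}^3y_i(x_i-x_0):\ x_0,\dots,x_3\in X\Big\}\subseteq V'.
\]
The elements $y_iv_l$ generate a free abelian group of rank at most $d'$. In a fixed basis of this group, the elements of $\Delta$ have coordinates $O(M)$. So $|\Delta|\le(UM)^{d'}$ for some $U\ge2$ that does not depend on $M$.

Apply ($*$) to the product of the nonzero elements of $\Delta$. We obtain $k\in E$ such that evaluation at $y(k)$ kills no nonzero element of $\Delta$. Since $y_1+y_2+y_3=1$, we have $X-X\subseteq\Delta$, so this evaluation is injective on $X$. Evaluate $\widetilde S$ coordinatewise and multiply by a common denominator. The result is a set $S\subseteq\ZZ^m$ with $|S|=|\widetilde S|$.

Every solution of \eqref{eq:y} in $S$ lifts to a solution in $\widetilde S$, because no nonzero element of $\Delta$ is killed. So $S$ is $k$-free by Step 4. Also $|Y(S)|\le|\Delta|^m\le L$, where $L=(UM)^{d'm}>|S|$. By \eqref{eq:size},
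\[
\frac{\log(L/|S|)}{\log L}\le\frac{d'-d}{d'}+\frac{\log U}{\log(UM)}+\frac{d^2\log(mM^2)}{m\,d'\log(UM)} .
\]
The first term is less than $1/(3C)$ by \eqref{eq:folner}. Choosing $M$ large and then $m$ large makes each of the other two terms less than $1/(3C)$. Hence $\gamma(k)>C$, which contradicts $k\in E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
By Lemma \ref{lem:ortho}, we may apply Proposition \ref{prop:closure} with $y^*=y(k^*)$. Let $F$ be the resulting polynomial, scaled to have integer coefficients, and put
\[
\Phi(k)=(a_1+a_2+a_3)^{\deg F}\,F(y(k)).
\]
The $a_i$ are cubic forms in $k$, so $\Phi$ is a homogeneous integer polynomial. It vanishes on $E$ and not at $k^*$. By Proposition \ref{prop:transfer}, every pattern of exponent at most $C$ has $\gamma(k)\le C$, and so lies in $E$.
\end{proof}

\begin{remark}
Proposition \ref{prop:closure} is stated for $\gamma$ rather than $\kappa$. So the skew product in the proof of Corollary \ref{cor:erg} gives an ergodic form of Theorem \ref{thm:line}. Whenever $k_1,k_2,k_3$ are distinct nonzero integers with $\Phi(k)\ne0$, there are a totally ergodic $T$ and a set $A$ of positive measure with
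\[
\mu\big(A\cap T^{-k_1n}A\cap T^{-k_2n}A\cap T^{-k_3n}A\big)<\mu(A)^{C}\qquad\text{for all }n\neq0 .
\]
\end{remark}

\end{document}
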